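\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}

\newcommand{\Rr}{{\mathbb R}}
\newcommand{\Ncal}{{\cal N}}
\newcommand{\Bcal}{{\cal B}}
\newcommand{\Acal}{{\cal A}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\evec}{{\bf e}}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\title{Loss of axial symmetry for Landau-de Gennes minimizers in a spherical nematic droplet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Preliminaries}
\label{sec:prelim}

We consider a nematic liquid crystal filling the ball $B(0,R_0)\subset\Rr^3$. Its state is a map $Q$ into the space $S_0$ of symmetric traceless $3\times3$ matrices, with scalar product $A\cdot B=\tr(AB)$. Its Landau-de Gennes energy is
\begin{equation}\label{eq:energy}
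I[Q]=\int_{B(0,R_0)}\frac L2|\nabla Q|^2+f_B(Q)\,dV,
\end{equation}
\begin{equation}\label{eq:fB}
f_B(Q)=-\frac{a^2}2\tr Q^2-\frac{b^2}3\tr Q^3+\frac{c^2}4(\tr Q^2)^2+\frac{d^2}6(\tr Q^3)^2 .
\end{equation}
The material constants $L,b^2,c^2,d^2$ are positive, and $a^2>0$ increases as the temperature falls. Setting $d=0$ gives the usual quartic potential. The last term in (\ref{eq:fB}) is the lowest-order term of the Landau expansion that permits a biaxial bulk phase \cite{gld,al,mhlm}.

Up to a constant, $f_B=\frac{c^2}4(\tr Q^2-a^2/c^2)^2+\frac{d^2}6(\tr Q^3-b^2/d^2)^2$. Since $\sqrt6\,|\tr Q^3|\le|Q|^3$, with equality exactly when $Q$ has a repeated eigenvalue, the minima of $f_B$ are uniaxial for $a^2\le a_*^2$ and biaxial for $a^2>a_*^2$, where
\[
a_*^2=c^2\left(6b^4/d^4\right)^{1/3}.
\]
For $n\in S^2$ put
\[
Y(n)=\sqrt{\tfrac32}\left(n\otimes n-\tfrac13{\bf I}\right),\qquad \Ncal=Y(S^2).
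\]
We impose the radial anchoring condition
\begin{equation}\label{eq:bc}
Q(x)=\ell\,Y(x/|x|)\quad\text{on }\partial B(0,R_0).
\end{equation}
Here $\ell$ is the preferred positive uniaxial amplitude, that is, the positive root of $a^2=c^2\ell^2-b^2\ell/\sqrt6+d^2\ell^4/6$.

An \emph{equilibrium} is a solution of the Euler-Lagrange equations that is smooth up to the boundary and satisfies (\ref{eq:bc}). A solution is \emph{stable} if the second variation is non-negative on compactly supported perturbations. Global minimizers exist, are bounded by truncation, and are stable equilibria. The \emph{symmetry group} of $Q$ consists of those $O\in O(3)$ for which $Q(Ox)=OQ(x)O^T$. We call $Q$ \emph{axially symmetric} if this group contains all rotations about some axis. As the group is closed, it is otherwise finite.

For the quartic potential, Henao and Majumdar \cite{hm} showed that a uniaxial minimizer would have to be the radial hedgehog in the low-temperature limit, and deduced that minimizers cannot be uniaxial there. Lamy \cite{lamy} proved that every uniaxial equilibrium is spherically symmetric. The stability of the hedgehog is analysed in \cite{insz}, and the absence of isotropic points in low-temperature regimes is proved in \cite{cl,hmp,dmp1}.

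The expected replacement for the hedgehog is the axially symmetric biaxial torus \cite{pt,mg,kv}. Its known competitor, the split core, is also axially symmetric. Both have been constructed within the symmetric class \cite{yu,ty,dmp3}. Symmetry breaking for certain non-spherical domains is shown in \cite{dmp3}. For the ball, Di Fratta, Slastikov and Zarnescu \cite{dsz} recently gave a computer-assisted proof that minimizers of the Dirichlet energy among unit-norm tensors are axially symmetric. They pose the problem of extending this to the full energy with a bulk potential \cite[Remark 2(ii)]{dsz}.

We show that this extension is false for (\ref{eq:fB}), for every sufficiently small $d^2>0$, already at temperatures where the bulk phase is uniaxial. For sixth-order potentials, a state without rotational symmetry was found numerically in \cite{mhlm}, and the limit $L\to0$ is studied in \cite{wz}. Both concern the biaxial bulk phase.

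Until Section~\ref{sec:biaxial} we assume $a^2\le a_*^2$. Define
\begin{equation}\label{eq:par}
\kappa=\frac{d^2\ell^2}{18c^2},\qquad m=\Big(\frac{a_*}{c\ell}\Big)^3-1\ge0,\qquad \xi^2=\frac{18L}{d^2\ell^4},\qquad R=\frac{R_0}{\xi}.
\end{equation}
The equation for $\ell$ reads $a^2=c^2\ell^2(1-3\kappa m)$. Hence $a\le c\ell\le a_*$, and
\begin{equation}\label{eq:parbounds}
\kappa\le\frac{(6b^4d^2)^{1/3}}{18c^2},\qquad m\le\Big(\frac{a_*}a\Big)^3-1,\qquad R^2\ge\frac{R_0^2}{18L}\,\frac{a^4}{a_*^4}\Big(\frac{36b^8}{d^2}\Big)^{1/3}.
\end{equation}
We measure $Q$ in units of $\ell$ and $x$ in units of $\xi$. Up to additive and multiplicative constants, the energy density on $B(0,R)$ becomes
\begin{equation}\label{eq:f}
e=\frac12|\nabla Q|^2+f,\qquad f=\frac{p^2}{4\kappa}+\frac{q^2}2+m\Big(\frac32p-q\Big),
\end{equation}
where $p=|Q|^2-1$ and $q=\sqrt6\tr Q^3-1$. We work with $0<\kappa\le1/36$ and $0\le m\le m_0$, for a small universal $m_0\le1$. \emph{Constants in our estimates do not depend on $\kappa$ or $m$.} Since $q\le|Q|^3-1\le\frac32p+\frac12p^2$, we have
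\begin{equation}\label{eq:flow}
f\ge\frac{p^2}{8\kappa}+\frac{q^2}2 .
\end{equation}
In particular $f$ vanishes exactly on $\Ncal$.

Let $A\circ B=\sqrt6\,\big(\frac12(AB+BA)-\frac13(A\cdot B){\bf I}\big)$. The form $A\cdot(B\circ C)$ is totally symmetric and $q+1=Q\cdot(Q\circ Q)$. The Euler-Lagrange equations are
\begin{equation}\label{eq:EL}
\Delta Q=f'(Q)=\alpha Q+\beta\,Q\circ Q,\qquad \alpha=\frac p\kappa+3m,\quad\beta=3(q-m),
\end{equation}
and
\begin{equation}\label{eq:hess}
f''(Q)[X,X]=\frac2\kappa(Q\cdot X)^2+9\big((Q\circ Q)\cdot X\big)^2+\alpha|X|^2+2\beta\,Q\cdot(X\circ X).
\end{equation}
Given $n\in S^2$, every $X\in S_0$ splits orthogonally as
\begin{equation}\label{eq:split}
X=\sigma Y(n)+v(V)+Z,\qquad v(V)=\frac{V\otimes n+n\otimes V}{\sqrt2},\quad V\perp n,
\end{equation}
with $Z\in\Bcal_n=\{Z\in S_0;\ Zn=0\}$. We call $Z$ the \emph{biaxial component} of $X$. Writing $Y=Y(n)$, one has
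\begin{equation}\label{eq:alg}
Y\circ Y=Y,\qquad Y\circ v=\tfrac12v,\qquad Y\circ Z=-Z,\qquad Z\circ Z=-|Z|^2Y.
\end{equation}
We fix a small $\delta_0>0$ such that the largest eigenvalue of $Q$ is simple when $\dist(Q,\Ncal)\le\delta_0$. By (\ref{eq:flow}), $f\ge c_0>0$ when $\dist(Q,\Ncal)\ge\delta_0$.

By a \emph{hedgehog} we mean from now on a map $H_O(x)=Y(Ox/|x|)$ with $O\in SO(3)$. It has $\frac12\int_{B(0,r)}|\nabla H_O|^2=12\pi r$. We quote three facts.
\begin{itemize}
\item[(H1)] A $W^{1,2}$ map from a ball into $\Ncal$ has the form $Y(n)$ with $n\in W^{1,2}$, and $|\nabla Y(n)|^2=3|\nabla n|^2$ \cite{bz}.
\item[(H2)] The map $x/|x|$ is the unique $S^2$-valued minimizer of the Dirichlet energy in a ball for its boundary values. At a singular point of any $S^2$-valued minimizer, each tangent map is $\pm Ox/|x|$ with $O\in SO(3)$ \cite{bcl}.
\item[(H3)] A map $n:S^2\to S^2$ of degree $\pm1$ has $\int|\nabla n|^2\ge8\pi$. Equality forces $n$ or $-n$ to be a M\"obius map. If in addition $\int|\nabla n|^2\omega\,d\omega=0$, then $n$ is an isometry \cite{bcl}.
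\end{itemize}

\begin{proposition}\label{prop:mono}
For a solution of (\ref{eq:EL}) set $\Phi(y,r)=r^{-1}\int_{B(y,r)}(e+2f)$. Then
\begin{equation}\label{eq:mono}
\Phi(y,r)=\int_{\partial B(y,r)}\big(e-|\partial_rQ|^2\big),\qquad r\,\partial_r\Phi(y,r)=\int_{\partial B(y,r)}\big(|\partial_rQ|^2+2f\big).
\end{equation}
Every equilibrium satisfies $|Q|\le2$ and $\Phi(0,R)\le12\pi$.
\end{proposition}

\textit{Proof:} The tensor $T_{ij}=e\delta_{ij}-\partial_iQ\cdot\partial_jQ$ is divergence-free and has trace $e+2f$. Testing it with $x-y$ gives the first identity. Differentiating $r\Phi$ then gives the second. For an equilibrium, $e-|\partial_rQ|^2\le3/R^2$ on the boundary, so $\Phi(0,R)\le12\pi$. Finally,
\[
Q\cdot f'(Q)=|Q|^2p/\kappa+3q(q+1)+3m(p-q)>0\quad\text{for }|Q|\ge2,
\]
and the maximum principle gives $|Q|\le2$. $\Box$

The next estimate follows the scheme of \cite{schoen,cs,mz}. It needs a proof here because $f''$ degenerates in the biaxial directions as $m\to0$.

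\begin{proposition}\label{prop:reg}
There are universal $C,\varepsilon_0>0$ such that every solution of (\ref{eq:EL}) with $|Q|\le2$ satisfies
\begin{equation}\label{eq:bochner}
\Delta e\ge\tfrac12|f'(Q)|^2-Ce^2 .
\end{equation}
Moreover, $\Phi(x,r)\le\varepsilon_0$ implies $r^2e(x)\le C\Phi(x,r)$.
\end{proposition}

\textit{Proof:} Put $F=|f'(Q)|$. Since $\Delta e=|\nabla^2Q|^2+2f''[\nabla Q,\nabla Q]+F^2$, inequality (\ref{eq:bochner}) follows from
\begin{equation}\label{eq:semi}
f''(Q)[X,X]\ge-C(F+f)|X|^2 .
\end{equation}
Suppose first that $\dist(Q,\Ncal)\ge\delta_0$, so that $f\ge c_0$. Then $\beta$ is bounded. We have $|\alpha|\le C(F+1)$ if $|Q|\ge\frac12$, and $|\alpha|\le C/\kappa\le Cf$ otherwise. So (\ref{eq:semi}) holds.

Near $\Ncal$, let $n$ be the leading eigenvector and write $Q=sY(n)+Z_0$, with $Z_0\in\Bcal_n$ small and $s$ close to $1$. By (\ref{eq:alg}),
\[
f'(Q)=\big(\alpha s+\beta(s^2-|Z_0|^2)\big)Y+(\alpha-2\beta s)Z_0 .
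\]
It follows that $|\beta||Z_0|\le CF$ and $|\alpha+\beta s|\le CF$. With $X$ as in (\ref{eq:split}), formula (\ref{eq:hess}) gives
\[
f''[X,X]\ge72(Q\cdot X)^2+\beta s(\sigma^2-3|Z|^2)-CF|X|^2 .
\]
If $\beta>0$, then $q>0$, hence $p>0$ and $\alpha>0$, and so $\beta\le CF$. If $\beta\le0$, we use $s\sigma=Q\cdot X-Z_0\cdot X$ to get $|\beta|s\sigma^2\le C|\beta|(Q\cdot X)^2+CF|X|^2$. Here $C|\beta|\le72$ if $\delta_0$ and $m_0$ are small. This proves (\ref{eq:semi}).

For the last assertion let $y$ maximize $(r/2-|y-x|)^2e(y)$ over $B(x,r/2)$, and put $2\rho=r/2-|y-x|$. Then $e\le4e(y)$ on $B(y,\rho)$. For $\rho'=\min(\rho,e(y)^{-1/2})$, the mean value inequality and monotonicity give $\rho'^2e(y)\le C\Phi(y,\rho')\le C\Phi(x,r)$. If $C\varepsilon_0<1$ this forces $\rho'=\rho$, and $r^2e(x)\le16\rho^2e(y)$ gives the claim. $\Box$

We call $\{Q_k\}$ a \emph{hedgehog sequence} if $Q_k$ solves (\ref{eq:EL}) on $B(0,R_k)$ with $|Q_k|\le2$, if the parameters satisfy $\kappa_k\to\kappa\in[0,\frac1{36}]$, $m_k\to0$ and $R_k\to\infty$, and if
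\begin{equation}\label{eq:hs}
Q_k(R_k\,\cdot)\to Y(x/|x|)\ \text{ in }W^{1,2}(B(0,1)),\qquad \frac1{R_k}\int_{B(0,R_k)}f\to0 .
\end{equation}
No relation between the rates of $\kappa_k$, $m_k$ and $R_k$ is assumed.

\begin{proposition}\label{prop:hs}
Any sequence of equilibria with $\kappa_k\to\kappa$, $m_k\to0$ and $R_k\to\infty$ is a hedgehog sequence.
\end{proposition}

\textit{Proof:} By Proposition~\ref{prop:mono}, $R_k^{-1}\int e\le12\pi$. By (\ref{eq:flow}), any weak limit of $Q_k(R_k\cdot)$ takes values in $\Ncal$, and it has radial boundary values. By (H1) and (H2) its energy is at least $12\pi$, with equality only for $Y(x/|x|)$. Thus no energy is lost in the limit, which is (\ref{eq:hs}). $\Box$

\section{Statement of main results}
\label{sec:main}

Our principal theorem concerns the uniaxial bulk phase.

\begin{theorem}\label{thm:1}
There is a universal constant $\delta\in(0,1)$ with the following property. Let $L,b^2,c^2,R_0>0$ be arbitrary, and suppose that
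\begin{equation}\label{eq:range}
0<d^2\le\min\left\{\frac{c^6}{48b^4},\ \delta\,\frac{b^8R_0^6}{L^3}\right\},\qquad(1-\delta)a_*^2\le a^2\le a_*^2 .
\end{equation}
Then every axially symmetric equilibrium of (\ref{eq:energy})--(\ref{eq:bc}) is unstable. Hence every stable equilibrium, and in particular every global minimizer, has a finite symmetry group.
\end{theorem}

\textit{Comment: The theorem excludes the radial hedgehog, the biaxial torus and the split core together, with no assumption of mirror symmetry or of minimality within a symmetric class. For a given droplet and given $L,b^2,c^2$ it applies to all small $d^2>0$, and the length $\delta a_*^2$ of the interval in (\ref{eq:range}) tends to infinity as $d\to0$. At these temperatures the sixth-order term is small compared with the quartic term and comparable to the cubic term. The theorem does not decide the case $d=0$.}

\medskip
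The proof uses no information about the interior of the defect core. We show that the core is surrounded by a \emph{halo}, in which the biaxial component of $Q$ has the form $\zeta(x/|x|)/|x|$, and that symmetry fails in the halo. As in \cite{hm}, the problem is reduced to a Ginzburg-Landau equation. Here, however, the unknown is the biaxial component and the equation is posed on the sphere.

The planes $\Bcal_\omega$, $\omega\in S^2$, form the bundle $\Bcal$ of symmetric traceless tangent tensors on $S^2$. Let $D$ denote the covariant derivative, and set
\begin{equation}\label{eq:gamma}
\gamma=\frac{162\kappa}{2+9\kappa}\in[0,2],\qquad\nu=\frac{81}{2+9\kappa}.
\end{equation}

\begin{theorem}\label{thm:2}
Let $\{Q_k\}$ be a hedgehog sequence. Along a subsequence there are points $y_k=o(R_k)$, radii $r_k\to\infty$ with $r_k=o(R_k)$, a rotation $O$ and a smooth section $\zeta$ of $\Bcal$ with the following properties.
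\newline(i) Let $Z_k(x)\in\Bcal_{x/|x|}$ be the biaxial component of $O^TQ_k(y_k+x)O$. Then
\[
r_kZ_k(r_kx)\to\frac1{|x|}\,\zeta\Big(\frac x{|x|}\Big)\quad\text{in }L^4_{loc}(\Rr^3\setminus\{0\}),
\]
and
\begin{equation}\label{eq:GL}
D^*D\zeta-(8-\gamma)\zeta+\nu|\zeta|^2\zeta=0\quad\text{on }S^2 .
\end{equation}
(ii) If the $Q_k$ are stable, then for all $W^{1,2}$ sections $\eta$ of $\Bcal$,
\begin{equation}\label{eq:stab}
\int_{S^2}|D\eta|^2-\Big(\frac{15}2-\gamma\Big)|\eta|^2+\nu|\zeta|^2|\eta|^2+2\nu(\zeta\cdot\eta)^2\ \ge0 .
\end{equation}
(iii) If the $Q_k$ are axially symmetric about $\evec_3$, then so is $\zeta$.
\end{theorem}

\begin{theorem}\label{thm:3}
Let $0\le\gamma\le2$ and $\nu>0$. No smooth axially symmetric solution of (\ref{eq:GL}), including $\zeta=0$, satisfies (\ref{eq:stab}).
\end{theorem}

\textit{Proof of Theorem~\ref{thm:1}:} Otherwise there are stable axially symmetric equilibria $Q_k$ for which (\ref{eq:range}) holds with $\delta=1/k$. We rotate their axes to $\evec_3$. By (\ref{eq:parbounds}), $\kappa_k\le1/36$, $m_k\to0$ and $R_k\to\infty$. By Proposition~\ref{prop:hs} a subsequence is a hedgehog sequence. The section given by Theorem~\ref{thm:2} then contradicts Theorem~\ref{thm:3}. $\Box$

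\medskip
\textit{Comment: Theorem~\ref{thm:2} is local. Consider minimizers of (\ref{eq:f}), with $m\to0$, on large dilates of any smooth bounded simply connected domain with fixed smooth $\Ncal$-valued boundary data. After rescaling, a subsequence converges in energy to a minimizing harmonic map, by the comparison argument of \cite[Lemma 3]{mz}. By (H2) and a diagonal argument, each singular point of that map yields a stable hedgehog sequence after a rotation of the target. So each such point defect has a non-zero halo with no axis of symmetry.}

\medskip
The bundle $\Bcal$ has Euler number $4$, and a non-zero axially symmetric solution of (\ref{eq:GL}) has a double zero at each pole. Our destabilizing perturbation splits these zeros in two perpendicular planes. It is suggested by the tetrahedral arrangement of defects that Lubensky and Prost \cite{lp} found for nematic order on a sphere. We expect the halo of a minimizer to be tetrahedral, but we do not prove this. Instability on the sphere alone would not suffice for Theorem~\ref{thm:3}: localizing a perturbation in the radial variable has a cost, which is why (\ref{eq:stab}) contains $15/2$ in place of $8$.

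At lower temperatures the bulk phase is biaxial, and the familiar logarithmic cost of line defects (compare \cite{wz}) gives a simpler reason for symmetry breaking.

\begin{theorem}\label{thm:4}
Let $L,b^2,c^2,d^2>0$ and $a^2>a_*^2$. For all sufficiently large $R_0$, no global minimizer is axially symmetric.
\end{theorem}

To summarize, if $0<48b^4d^2\le c^6$, then for \emph{every} $a^2\ge(1-\delta)a_*^2$ the global minimizers in all sufficiently large droplets have finite symmetry groups. It remains to prove Theorems~\ref{thm:2}, \ref{thm:3} and~\ref{thm:4}.

\section{Loss of axial symmetry}
\label{sec:proofs}

Let $\{Q_k\}$ be a hedgehog sequence, with energy densities $e_k$ and monotone quantities $\Phi_k$. We pass to subsequences freely. We first show that the defect core has bounded size. For minimizers with a non-degenerate potential, related results are in \cite{mp,gz}. We have neither minimality nor non-degeneracy, and we also need a rate of decay.

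By (\ref{eq:hs}) and monotonicity, whenever $y_k=o(R_k)$,
\begin{equation}\label{eq:upper}
\Phi_k(y_k,r)\le\frac{R_k}{R_k-|y_k|}\Phi_k(0,R_k)=12\pi+o(1)\qquad\text{for }r\le R_k/2 .
\end{equation}

\begin{lemma}\label{lem:annulus}
There is a universal $C_1$ with the following property. Suppose that $Q_k(y_k+\rho_k\cdot)$ converges to a hedgehog in $W^{1,2}(B(0,1))$ and that $\rho_k^{-1}\int_{B(y_k,\rho_k)}f\to0$. Then for each $\varepsilon>0$ and all large $k$,
\[
e_k(x)\le C_1|x-y_k|^{-2}\qquad\text{for }\varepsilon\rho_k\le|x-y_k|\le\tfrac34\rho_k .
\]
\end{lemma}

\textit{Proof:} For fixed $\theta\le\frac14$ we have $\Phi_k(x,\theta|x-y_k|)\le C\theta^2+o(1)$, uniformly on this annulus. Choose $\theta$ small and apply Proposition~\ref{prop:reg}. $\Box$

\begin{lemma}\label{lem:decay}
Let $y_k=o(R_k)$ and $1\le\rho_k=o(R_k)$. Suppose that $e_k\le C|x-y_k|^{-2}$ and $\dist(Q_k,\Ncal)\le\delta_0$ for $\rho_k\le|x-y_k|\le R_k/5$. Then a subsequence of $Q_k(y_k+\rho_k\cdot)$ converges locally uniformly on $\{|x|\ge1\}$ to a map $U$, and there is $O\in SO(3)$ such that for all $r\ge2$,
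\begin{equation}\label{eq:decay}
\int_{S^2}|U(r\omega)-H_O(\omega)|^2d\omega+\limsup_{k\to\infty}\int_{r\rho_k<|x-y_k|<R_k/5}\frac{|\partial_rQ_k|^2+2f}{|x-y_k|}\,dV\le\frac{C\log r}{r^2}.
\end{equation}
\end{lemma}

\textit{Proof:} Consider the spheres $\Sigma_s=\partial B(y_k,s)$ with $\rho_k\le s\le R_k/5$. Let $\lambda_1\le\lambda_2<\lambda_3$ be the eigenvalues of $Q_k$, with eigenvectors $n_1,n_2,n$. On the outermost sphere $n$ has degree $\pm1$, by (\ref{eq:hs}) and the gradient bound. By continuity this holds on every $\Sigma_s$.

Since $n_i\cdot(\partial Q_k)n=(\lambda_3-\lambda_i)\,n_i\cdot\partial n$, the tangential gradient satisfies
\[
\tfrac12|\nabla_TQ_k|^2\ge2(\lambda_3-\lambda_1)(\lambda_3-\lambda_2)|\operatorname{Jac}n| .
\]
The product $(\lambda_3-\lambda_1)(\lambda_3-\lambda_2)$ equals $3\lambda_3^2-\frac12|Q_k|^2$. As $\lambda_3$ is a simple root of the characteristic polynomial, this is a smooth function of $(p,q)$, equal to $\frac32$ at $(0,0)$. By (\ref{eq:flow}) it is at least $\frac32-C\sqrt f$. Using $|\operatorname{Jac}n|\le Cs^{-2}$, we find
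\[
\int_{\Sigma_s}\tfrac12|\nabla_TQ_k|^2+2f\ \ge\ 12\pi+\int_{\Sigma_s}\big(2f-Cs^{-2}\sqrt f\big)\ \ge\ 12\pi-\frac C{s^2}.
\]
Put $G(s)=s^2(12\pi-\Phi_k(y_k,s))$. The two identities in (\ref{eq:mono}) give
\[
sG'(s)=2s^2\Big(12\pi-\int_{\Sigma_s}\big(\tfrac12|\nabla_TQ_k|^2+2f\big)\Big)\le C .
\]
Since $G(\rho_k)\le12\pi\rho_k^2$, we get $12\pi-\Phi_k(y_k,r\rho_k)\le Cr^{-2}\log r$. With (\ref{eq:mono}) and (\ref{eq:upper}), this bounds the second term in (\ref{eq:decay}).

The limit $U$ exists by the gradient bound, and $\int_{|x|>r}|\partial_rU|^2/|x|\le Cr^{-2}\log r$. Summing over dyadic annuli shows that $U(r\cdot)$ converges in $L^2(S^2)$ to a map $U_\infty$ at the rate claimed. By the gradient bound the convergence is also uniform.

It remains to identify $U_\infty$. By a diagonal choice there are radii $s_k$ such that $u_k=Q_k(y_k+s_k\cdot)\to U_\infty$ uniformly on $S^2$ and $\int_{\Sigma_{s_k}}(|\partial_rQ_k|^2+f)\to0$. Thus $U_\infty=Y(n)$ with $n$ of degree $\pm1$. By (\ref{eq:mono}) and (\ref{eq:upper}), $\frac12\int_{S^2}|\nabla u_k|^2\le12\pi+o(1)$. So equality holds in (H3), and $u_k\to U_\infty$ strongly in $W^{1,2}(S^2)$. Since $T$ is divergence-free, $\int_{\Sigma_{s_k}}T\omega=0$, and in the limit $\int|\nabla n|^2\omega=0$. By (H3), $U_\infty=H_O$. $\Box$

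\begin{proposition}\label{prop:core}
There are $y_k=o(R_k)$ and constants $\rho,C$ such that $e_k\le C|x-y_k|^{-2}$ and $\dist(Q_k,\Ncal)\le\delta_0$ for $\rho\le|x-y_k|\le R_k/5$. If the $Q_k$ are axially symmetric, the $y_k$ can be taken on the axis.
\end{proposition}

\textit{Proof:} Call $x$ \emph{bad} if $\dist(Q_k(x),\Ncal)\ge\delta_0$. By Lemma~\ref{lem:annulus}, for each small $\varepsilon$ and large $k$ the map $Q_k$ is uniformly close to $Y(x/|x|)$ on $\partial B(0,\varepsilon R_k)$. Its leading eigenvector has degree $\pm1$ there, so the ball contains a bad point. Hence there are bad points $x_k=o(R_k)$. As $e_k(x_k)\ge c_0$, Proposition~\ref{prop:reg} gives $\Phi_k(x_k,1)\ge\varepsilon_1>0$.

Fix $\rho_0\ge1$ with $C_1\rho_0^{-2}<c_0$. Let $\rho_k\ge\rho_0$ be the smallest number such that $e_k\le C_1|x-x_k|^{-2}$ for $\rho_k\le|x-x_k|\le R_k/4$. This annulus contains no bad points, and $\rho_k=o(R_k)$ by Lemma~\ref{lem:annulus}. We claim that $\rho_k$ is bounded.

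Suppose that $\rho_k\to\infty$, and write $B_r=B(0,r)$. By (\ref{eq:upper}), $U_k=Q_k(x_k+\rho_k\cdot)$ converges weakly in $W^{1,2}_{loc}(\Rr^3)$ to an $\Ncal$-valued map $U$. The measures $\rho_k^2e_k(x_k+\rho_kx)\,dx$ converge to a measure $\mu$ with
\[
\mu\ge\tfrac12|\nabla U|^2dx,\qquad\tfrac13\varepsilon_1r\le\mu(B_r)\le12\pi r\quad\text{for all }r>0 .
\]
Because $f'(Q)$ commutes with $Q$, we have $\operatorname{div}(U_k\nabla U_k-\nabla U_k\,U_k)=0$. This passes to the limit, where it is the harmonic map equation for the lift of $U$. On $\{|x|>1\}$ we have $|\nabla U|\le C/|x|$, so $U$ is smooth there and $|\nabla^jU|\le C_j|x|^{-j}$ for $|x|\ge2$. Interpolating these bounds with Lemma~\ref{lem:decay} gives
\[
\|U(r\cdot)-H_O\|_{C^1(B_2\setminus B_1)}\le Cr^{-3/4}.
\]
Join $U$ to $H_O$ across $B_{2r}\setminus B_r$ by a cut-off followed by projection onto $\Ncal$. Since $H_O$ is a critical point of the Dirichlet energy on each sphere, the energy in this annulus is at most $r(12\pi+Cr^{-3/2})$.

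Now let $s<r$, and replace $U$ in $B_s$ by any $\tilde U\in W^{1,2}(B_s;\Ncal)$ with the same trace. The minimality of $H_O$ in $B_{2r}$ gives
\[
24\pi r\le\tfrac12\int_{B_s}|\nabla\tilde U|^2+\mu(B_r)-\mu(B_s)+12\pi r+Cr^{-1/2}.
\]
Letting $r\to\infty$, we obtain $\mu(B_s)\le\frac12\int_{B_s}|\nabla\tilde U|^2$. Therefore $\mu=\frac12|\nabla U|^2dx$, and $U$ is minimizing in every ball. Its energy density at the origin is positive, hence equal to $12\pi$ by (H2). Since $\mu(B_r)\le12\pi r$, the monotonicity formula for minimizing harmonic maps shows that $U$ is homogeneous. So $U=H_O$.

No energy is lost in this limit, so Lemma~\ref{lem:annulus} applies on $B(x_k,4\rho_k)$. It gives $e_k\le C_1|x-x_k|^{-2}$ down to the radius $\rho_k/2$, contrary to the definition of $\rho_k$. The claim follows, and in general we take $y_k=x_k$.

In the axially symmetric case, the circle swept out by $x_k$ consists of bad points and has diameter $o(R_k)$. It therefore lies in $B(x_k,\rho_k)$. Thus $x_k$ is at bounded distance from the axis, and we let $y_k$ be its projection onto the axis. $\Box$

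\subsection{The equation for the halo}
\label{sec:halo}

We apply Lemma~\ref{lem:decay} with these $y_k$ and with $\rho_k$ constant. We then replace $Q_k$ by $O^TQ_k(y_k+\cdot)O$, which preserves (\ref{eq:EL}) and stability. It also preserves axial symmetry. Indeed, in that case $H_O$ is axially symmetric, which forces $O$ to commute with the rotations about $\evec_3$.

Write $x=r\omega$ and $t=\log r$, and drop the index $k$ where convenient. In this subsection $Y=Y(\omega)$, and $\nabla$ and $\Delta$ act on $S^2$. Following (\ref{eq:split}) with $n=\omega$, set
\[
X=Q-Y=\sigma Y+v+Z,\qquad W=r(v+Z),\qquad\zeta_k=rZ,
\]
\[
\hat\alpha=r^2\alpha,\qquad\hat\beta=r^2\beta,\qquad\Lambda=6+\hat\alpha+\hat\beta .
\]
Norms are taken over $(t-1,t+1)\times S^2$, with the measure $dt\,d\omega$. By (\ref{eq:decay}), if $t_k\to\infty$ slowly enough, then $\exp(2t_k)=o(R_k)$ and
\begin{equation}\label{eq:apriori}
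r^2e\le C,\qquad\|rX\|_{L^2}^2+\|r^4f\|_{L^1}\le Ct,\qquad m_k\le r^{-3}\qquad\text{for }t_0\le t\le2t_k+2,
\end{equation}
with $t_0$ fixed. We call a quantity \emph{tame} if it is bounded by $Ct^C$, and \emph{negligible} if it is bounded by $Ct^Cr^{-2/3}$, uniformly in $k$ and in $t\in[t_0+2,2t_k]$.

Let $\Pi$ be the orthogonal projection onto $Y(\omega)^\perp$, and let $\Acal=-\Pi\Delta-6$ act on fields orthogonal to $Y$. For a tangent vector field $V$, let $D^\circ V\in\Bcal$ be the symmetric traceless part of $DV$.

\begin{lemma}\label{lem:A}
For $W=v(V)+Z$ on $S^2$,
\begin{equation}\label{eq:A}
\langle\Acal W,W\rangle=\int_{S^2}|\nabla W|^2-6|W|^2=\int_{S^2}2|D^\circ V-\sqrt2Z|^2+|DZ|^2-8|Z|^2 .
\end{equation}
The operator $D^\circ$ has finite-dimensional kernel and maps smooth vector fields onto smooth sections of $\Bcal$. If $V\perp\ker D^\circ$, then $\int|D^\circ V|^2\ge2\int|V|^2$.
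\end{lemma}

\textit{Proof:} For a unit tangent vector $\tau$,
\[
\partial_\tau W=v(D_\tau V-\sqrt2Z\tau)+\Big(D_\tau Z+\frac{V\otimes\tau+\tau\otimes V}{\sqrt2}\Big)-\sqrt2(V\cdot\tau)\,\omega\otimes\omega .
\]
The three terms are orthogonal. Summing over an orthonormal frame and integrating by parts,
\[
\int|\nabla W|^2=\int|DV|^2+5|V|^2-4\sqrt2\,Z\cdot D^\circ V+|DZ|^2+2|Z|^2 .
\]
Bochner's identity on $S^2$ gives $\int|DV|^2-|V|^2=2\int|D^\circ V|^2$, and (\ref{eq:A}) follows.

The gradients of spherical harmonics of degree $j\ge1$, and their rotations by $\pi/2$, diagonalize $\int|D^\circ V|^2$ with eigenvalues $\frac12(j(j+1)-2)$. This gives the kernel and the inequality. Finally, $D^\circ$ is elliptic, and its cokernel consists of the holomorphic quadratic differentials on $S^2$, which vanish. $\Box$

\begin{lemma}\label{lem:approx}
The norms $\|\hat\alpha\|_{L^2}$, $\|\hat\beta\|_{L^2}$ and $\|rX\|_{H^1}$ are tame, and $\|r\sigma\|_{L^2}$ is negligible. Let $\gamma_k,\nu_k$ be given by (\ref{eq:gamma}) with $\kappa=\kappa_k$. Then:
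\newline(i) the form $(\phi,\psi)\mapsto\int\Lambda\phi\psi$ has negligible norm on $H^1\times H^1_0$;
\newline(ii) $-3\hat\beta=\gamma_k+\nu_k|\zeta_k|^2-\frac16\gamma_k\Lambda+h$, with $\|h\|_{L^{3/2}}$ negligible;
\newline(iii) $W_{tt}-W_t-\Acal W-(\gamma_k+\nu_k|\zeta_k|^2)\zeta_k$ is negligible in $H^{-1}$.
\end{lemma}

\textit{Proof:} By (\ref{eq:flow}) and (\ref{eq:apriori}), $r^2p$ and $\hat\beta$ are tame in $L^2$. Integrating (\ref{eq:bochner}) against a cut-off shows that $r^2f'(Q)=\hat\alpha Q+\hat\beta\,Q\circ Q$ is bounded in $L^2$. Since $|Q|\ge\frac12$ here, $\hat\alpha$ is tame in $L^2$ too.

By (\ref{eq:alg}),
\begin{equation}\label{eq:QQ}
Q\circ Q=Q+\sigma Y-3Z+X\circ X .
\end{equation}
As $\Delta Y=-6Y$, equation (\ref{eq:EL}) becomes
\begin{equation}\label{eq:X}
X_{tt}+X_t+\Delta X=\Lambda Y+(\Lambda-6)X+\hat\beta(\sigma Y-3Z+X\circ X).
\end{equation}
We test this with $\chi^2X$, where $\chi(t)$ is a cut-off. Since $2\sigma=p-|X|^2$, the product of the right-hand side with $X$ is bounded by $C(1+|\hat\alpha|+|\hat\beta|)(|p|+|X|^2)$. The inequality $\|\chi X\|_{L^4}^2\le C\|\chi X\|_{L^2}^{1/2}\|\chi X\|_{H^1}^{3/2}$ and Young's inequality now show that $rX$ is tame in $H^1$, hence in $L^6$.

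It follows that $r\sigma=(r^2p-|rX|^2)/2r$ is negligible in $L^2$. The first derivatives of $X$ are bounded by (\ref{eq:apriori}), so by interpolation they are negligible in $L^3$.

\textit{Proof of (i):} The $Y$-component of (\ref{eq:X}) is
\[
\Lambda=Y\cdot(X_{tt}+X_t+\Delta X)+O\big((|\hat\alpha|+|\hat\beta|)|X|\big).
\]
Multiply by $\phi\psi$ and integrate the second derivatives by parts. Apply H\"older's inequality with exponents $(3,2,6)$ to the first term and $(2,6,6,6)$ to the second.

\textit{Proof of (ii):} By (\ref{eq:alg}), $q=3\sigma+3\sigma^2+\frac32|v|^2-3|Z|^2+X\cdot(X\circ X)$. Hence
\[
3p-2q=9|Z|^2-3\sigma^2-2X\cdot(X\circ X).
\]
Multiply by $r^2$, and substitute $r^2p=\kappa_k(\Lambda-6-\hat\beta-3m_kr^2)$ and $r^2q=\frac13\hat\beta+m_kr^2$. Solving for $\hat\beta$ gives (ii), with
\[
|h|\le C\big(r^2\sigma^2+r^2|X|^3+m_kr^2\big).
\]
Each term is negligible in $L^{3/2}$. For the first, use $\|r\sigma\|_{L^3}^2\le\|r\sigma\|_{L^2}\|r\sigma\|_{L^6}$.

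\textit{Proof of (iii):} Applying $r\Pi$ to (\ref{eq:X}) gives
\[
W_{tt}-W_t-\Acal W=-3\hat\beta\zeta_k+\Lambda W+r\hat\beta\,\Pi(X\circ X)-2\nabla(r\sigma)\cdot\nabla Y .
\]
Insert (ii). The terms containing $\Lambda$ are negligible in $H^{-1}$ by (i). The terms $h\zeta_k$ and $r\hat\beta\,\Pi(X\circ X)$ are negligible in $L^{6/5}\subset H^{-1}$. The last term is negligible in $H^{-1}$ because $r\sigma$ is negligible in $L^2$. $\Box$

\medskip
\textit{Proof of Theorem~\ref{thm:2} (i) and (iii):} For each $t$, let $\tilde W$ be $W$ minus its $L^2(S^2)$-projection onto $v(\ker D^\circ)$. This finite-dimensional space is annihilated by $\Acal$ and is orthogonal to sections of $\Bcal$. So $\tilde W$ has the same biaxial component $\zeta_k$, is tame in $H^1$, and satisfies Lemma~\ref{lem:approx}(iii).

Writing $\tilde W=v(V)+\zeta_k$, Lemma~\ref{lem:A} gives $\langle\Acal\tilde W,\tilde W\rangle\ge\int2|V|^2-12|\zeta_k|^2$. With the first expression in (\ref{eq:A}) and $\nu_k\ge36$, this yields
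\begin{equation}\label{eq:coercive}
\langle\Acal\tilde W,\tilde W\rangle+\int_{S^2}\gamma_k|\zeta_k|^2+\nu_k|\zeta_k|^4\ge c_1\|\tilde W\|^2_{H^1(S^2)}-C,\qquad c_1>0 .
\end{equation}
Let $\tau\in[t_k/2,3t_k/2]$. Let $\chi(t)$ be $\exp(-\varepsilon|t-\tau|)$, cut off over unit intervals at $t_k/4$ and $2t_k$. Testing the equation for $\tilde W$ with $\chi^2\tilde W$ and using (\ref{eq:coercive}), we get
\[
\int\chi^2\Big(\|\tilde W_t\|_{L^2(S^2)}^2+c_1\|\tilde W\|_{H^1(S^2)}^2-C\Big)dt\le\iint\chi\chi'\big(|\tilde W|^2-2\tilde W\cdot\tilde W_t\big)+o(1).
\]
The two cut-off intervals contribute $o(1)$, because $\tilde W$ is tame and the weight there is exponentially small in $t_k$. Elsewhere $|\chi'|\le\varepsilon\chi$, so for a small fixed $\varepsilon$ the right-hand side is absorbed. Hence $\tilde W$ is bounded in $H^1((\tau-1,\tau+1)\times S^2)$, uniformly in $\tau$ and $k$.

A subsequence of $\tilde W_k(t_k+\cdot)$ therefore converges, weakly in $H^1_{loc}$ and strongly in $L^4_{loc}$, to a solution $W^*=v(V^*)+Z^*$ of
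\[
W^*_{tt}-W^*_t=\Acal W^*+(\gamma+\nu|Z^*|^2)Z^*\qquad\text{on }\Rr\times S^2 .
\]
This elliptic system is subcritical, so the uniform local $H^1$ bound implies that $W^*$ is bounded with all its derivatives. The bounded function
\[
t\mapsto\int_{S^2}\Big(\frac12|W_t^*|^2-\frac\gamma2|Z^*|^2-\frac\nu4|Z^*|^4\Big)-\frac12\langle\Acal W^*,W^*\rangle
\]
has derivative $\int_{S^2}|W^*_t|^2$. Thus $W_t^*\in L^2(\Rr\times S^2)$, and suitable translates of $W^*$ converge smoothly to a solution $v(V_\infty)+\zeta$ independent of $t$. A diagonal argument gives $\tau_k=t_k+o(t_k)$ with
\begin{equation}\label{eq:conv}
\zeta_k(\tau_k+\cdot)\to\zeta\quad\text{in }L^4_{loc}(\Rr\times S^2).
\end{equation}
We take $r_k=\exp\tau_k$.

By (\ref{eq:A}), the equation for $V_\infty$ says that $D^\circ V_\infty-\sqrt2\zeta$ is orthogonal to the range of $D^\circ$. It therefore vanishes, and the equation for $\zeta$ reduces to (\ref{eq:GL}). If the $Q_k$ are axially symmetric, then so are the $\zeta_k$ and their limit. $\Box$

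\medskip
\textit{Proof of Theorem~\ref{thm:2} (ii):} We may assume that $\eta$ is smooth. Choose $V\perp\ker D^\circ$ with $D^\circ V=\sqrt2\eta$, and put $\bar\eta=v(V)+\eta$. By Lemma~\ref{lem:A},
\begin{equation}\label{eq:etabar}
\int|\bar\eta|^2\le2\int|\eta|^2,\qquad\langle\Acal\bar\eta,\bar\eta\rangle=\int|D\eta|^2-8|\eta|^2 .
\end{equation}
As is usual for cones, we use the Hardy profile $r^{-1/2}$. Let $s=t-\tau_k$, $\chi\in C_c^\infty(\Rr)$ and $\phi(s)=\exp(-s/2)\chi(s)$. Define
\[
\Psi_0=\phi\bar\eta,\qquad j=\frac{27\phi\,\zeta\cdot\eta}{2+9\kappa},\qquad\Psi=\Psi_0+\frac{\kappa_kj/r-X\cdot\Psi_0}{1+\sigma}\,Y .
\]
On the support of $\phi$ we have $X\to0$ uniformly and in $H^1$. Hence $|\Psi-\Psi_0|\le C(|X|+1/r)$ and $\Psi\to\Psi_0$ in $H^1$. Stability gives
\begin{equation}\label{eq:second}
\iint\Big(|\Psi_s|^2+|\nabla\Psi|^2+r^2f''(Q)[\Psi,\Psi]\Big)\exp(s)\,ds\,d\omega\ge0 .
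\end{equation}

By construction $rQ\cdot\Psi=\kappa_kj$. By (\ref{eq:QQ}), (\ref{eq:conv}) and Lemma~\ref{lem:approx}, $r(Q\circ Q)\cdot\Psi\to\kappa j-3\phi\,\zeta\cdot\eta$ in $L^2$. So the first two terms of (\ref{eq:hess}), multiplied by $r^2$, converge in $L^1$ to
\[
2\kappa j^2+9(\kappa j-3\phi\,\zeta\cdot\eta)^2=2\nu\phi^2(\zeta\cdot\eta)^2 .
\]
By (\ref{eq:alg}), the other two terms contribute
\[
\phi^2\big((\Lambda-6)|\bar\eta|^2-3\hat\beta|\eta|^2\big)+O\big((|\hat\alpha|+|\hat\beta|)(|X|+1/r)\big).
\]
By Lemma~\ref{lem:approx}, in the limit of (\ref{eq:second}) this may be replaced by $\phi^2\big(-6|\bar\eta|^2+(\gamma+\nu|\zeta|^2)|\eta|^2\big)$. Since $\int\phi'^2\exp(s)\,ds=\int\chi'^2+\frac14\chi^2$, we arrive at
\[
\Big(\frac{\int\chi'^2}{\int\chi^2}+\frac14\Big)\int|\bar\eta|^2+\langle\Acal\bar\eta,\bar\eta\rangle+\int(\gamma+\nu|\zeta|^2)|\eta|^2+2\nu(\zeta\cdot\eta)^2\ge0 .
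\]
Dilating $\chi$ makes the first quotient arbitrarily small. Now (\ref{eq:etabar}) gives (\ref{eq:stab}). $\Box$

\subsection{Instability of axially symmetric halos}
\label{sec:sphere}

\textit{Proof of Theorem~\ref{thm:3}:} Use spherical angles $(\theta,\varphi)$ about the axis, and put $z=\cos\theta$ and $y=1-z^2$. Identify sections of $\Bcal$ with complex functions through the orthonormal frame
\[
\frac{\evec_\theta\otimes\evec_\theta-\evec_\varphi\otimes\evec_\varphi}{\sqrt2},\qquad\frac{\evec_\theta\otimes\evec_\varphi+\evec_\varphi\otimes\evec_\theta}{\sqrt2}.
\]
Then
\begin{equation}\label{eq:D}
|D\eta|^2=y|\partial_z\eta|^2+y^{-1}|\partial_\varphi\eta+2iz\eta|^2 .
\end{equation}
A smooth axially symmetric section has the form $\sqrt\nu\,\zeta=y\,g(z)$, with $g$ smooth on $[-1,1]$. Equation (\ref{eq:GL}) becomes
\[
{\cal L}(g):=-yg''+6zg'-(6-\gamma)g+y^2|g|^2g=0 .
\]
The quantity $y^3\operatorname{Im}(\bar gg')$ is constant and vanishes at the poles. So the real and imaginary parts of $g$ solve the same linear equation and have zero Wronskian. Both (\ref{eq:GL}) and (\ref{eq:stab}) are invariant under a constant phase, so we may take $g$ real.

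We claim that
\begin{equation}\label{eq:barrier}
|g|\le\frac A{1+y},\qquad A^2=12-\gamma+\frac{(11-\gamma)^2}{6+\gamma}=\frac{289}{6+\gamma}-16 .
\end{equation}
Suppose instead that $A'=\max(1+y)|g|>A$. The function $g_+=A'/(1+y)$ satisfies
\[
{\cal L}(g_+)=\frac{A'}{(1+y)^3}\Big[(6+\gamma)-2(11-\gamma)y+(A'^2-12+\gamma)y^2\Big]>0,
\]
because the quadratic has negative discriminant. After changing the sign of $g$ if necessary, $g_+-g$ is non-negative and vanishes at some point. At that point $y(g_+-g)''\ge0$ and $z(g_+-g)'\le0$, whether or not it is an endpoint. This gives ${\cal L}(g_+)\le{\cal L}(g)=0$, a contradiction.

We now test (\ref{eq:stab}) with
\[
\eta=u\sin2\varphi+iw\cos2\varphi,\qquad u=5z+3z^3,\qquad w=1+7z^2 .
\]
We have $u-zw=4zy$ and $w-zu=(1+3z^2)y$. By (\ref{eq:D}), $|D\eta|$ is bounded, so $\eta$ is admissible. Moreover,
\begin{align*}
\frac1{2\pi}\int_{S^2}|D\eta|^2&=\int_0^1y(u'^2+w'^2)+\frac4y\big((u-zw)^2+(w-zu)^2\big)\,dz\\
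&=\int_0^1(1-z^2)(29+374z^2+117z^4)\,dz=\frac{2656}{35},\\
\frac1{2\pi}\int_{S^2}|\eta|^2&=\int_0^1(1+39z^2+79z^4+9z^6)\,dz=\frac{1088}{35}.
\end{align*}
As $\zeta$ is real, (\ref{eq:barrier}) gives
\begin{align*}
\frac\nu{2\pi}\int_{S^2}|\zeta|^2|\eta|^2+2(\zeta\cdot\eta)^2&\le A^2\int_0^1\frac{y^2}{(1+y)^2}(w^2+3u^2)\,dz\\
&=A^2(M_0+89M_1+139M_2+27M_3),
\end{align*}
where $M_i=\int_0^1z^{2i}y^2(1+y)^{-2}dz$. In terms of
\[
\iota=\int_0^1\frac{dz}{2-z^2}=\frac{\log(1+\sqrt2)}{\sqrt2}>0.62322,
\]
these moments are
\[
M_0=\frac54-\frac74\iota,\qquad M_1=\frac{17}6-\frac92\iota,\qquad M_2=\frac{103}{15}-11\iota,\qquad M_3=\frac{1702}{105}-26\iota .
\]
Hence $M_0+89M_1+139M_2+27M_3<1645.55-2633.25\,\iota<\frac92$. The left-hand side of (\ref{eq:stab}), divided by $2\pi$, is therefore at most
\[
\frac{1088\gamma-5504}{35}+\frac92\Big(\frac{289}{6+\gamma}-16\Big).
\]
This function of $\gamma$ is convex. It is less than $-12$ at $\gamma=0$ and less than $-4$ at $\gamma=2$, so it is negative on $[0,2]$. $\Box$

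\subsection{The biaxial range}
\label{sec:biaxial}

\textit{Proof of Theorem~\ref{thm:4}:} Rescale lengths so that $L=1$, call the radius $R$, and replace $f_B$ by $f=f_B-\min f_B$. Constants may now depend on the coefficients of $f_B$.

The ordered eigenvalues $\lambda(Q)=(\lambda_1,\lambda_2,\lambda_3)$ are a $1$-Lipschitz function of $Q$, with values in a convex cone. On this cone $f$ has a single zero $\lambda^*$. It is interior and non-degenerate, so $f\ge c_2|\lambda-\lambda^*|^2$. Since $\lambda_1^*\lambda_2^*\lambda_3^*>0$, we have $\lambda_2^*<0$. The smallest gap is therefore $g_*=\lambda_2^*-\lambda_1^*>0$.

We first isolate the boundary layer. Let $\Gamma$ minimize
\[
J=4\pi\int_0^{\sqrt R}\Big(\frac12|\Gamma'|^2+f(\Gamma)\Big)(R-\tau)^2d\tau
\]
among paths in the cone that start at the eigenvalues of the boundary data, and let $J_R$ be the minimum. Put $w(\tau)=\int_\tau^{\sqrt R}\frac12|\Gamma'|^2+f(\Gamma)$. For $\tau\le\sqrt R-1$, compare $\Gamma$ with the path that runs straight from $\Gamma(\tau)$ to $\lambda^*$ in unit time and stays there. Taking $\tau=0$ shows that $w$ and $\Gamma$ are bounded. In general we get
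\[
w(\tau)\le C|\Gamma(\tau)-\lambda^*|^2\le-Cw'(\tau).
\]
So $w$ and $|\Gamma-\lambda^*|$ decay exponentially, uniformly in $R$. At a cost $o(1)$ in $J$, we modify $\Gamma$ on its last unit interval so that it ends at $\lambda^*$, and extend it by that constant.

Let $Q$ be axially symmetric, and let $\rho$ be the distance to the axis. Along rays, the shell $\{|x|>R-\sqrt R\}$ contributes at least $J_R$ to the energy. We have $\partial_\varphi Q=\Omega Q-Q\Omega$, with $\Omega$ antisymmetric and $|\Omega|^2=2$. Hence $\frac12|\partial_\varphi Q|^2$ is at least the square of the smallest eigenvalue gap, and
\[
\frac12|\nabla Q|^2+f\ge\frac{g_*^2-C|\lambda-\lambda^*|}{\rho^2}+c_2|\lambda-\lambda^*|^2\ge\frac{g_*^2}{\rho^2}-\frac C{\rho^4}.
\]
Integrating over $\{\rho\ge1,\ |x|<R-\sqrt R\}$ gives
\begin{equation}\label{eq:lowerbi}
I[Q]\ge J_R+(4\pi g_*^2-o(1))R\log R .
\end{equation}

For a competitor, take the biaxial component of $\evec_1\otimes\evec_1-\evec_2\otimes\evec_2$, and let $E(\omega)$ be its normalization. In the frame of Section~\ref{sec:sphere}, that component is a constant multiple of $\frac12(1+z^2)\cos2\varphi-iz\sin2\varphi$. It has four zeros, all on the equator, and its differential at each of them is conformal and non-zero. So $|DE|\le1/\vartheta+C$, where $\vartheta$ is the distance to the nearest zero.

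Now let $\rho$ denote the distance to the two lines through the origin and these zeros. Set
\[
\tilde Q=\sqrt{\tfrac32}\,\Gamma_3(\tau)Y(\omega)+\tfrac1{\sqrt2}\big(\Gamma_2(\tau)-\Gamma_1(\tau)\big)E(\omega),\qquad\tau=\min(R-|x|,\rho).
\]
This map satisfies (\ref{eq:bc}) and has eigenvalues $\Gamma(\tau)$. Its energy density is at most
\[
\Big(\frac12|\Gamma'|^2+f(\Gamma)\Big)(\tau)+\frac{(\Gamma_2-\Gamma_1)^2(\tau)}{4\rho^2}+\frac C{\rho|x|}.
\]
The first term integrates to at most $J_R+CR$, and the third to at most $CR$. In the second, $(\Gamma_2-\Gamma_1)^2$ is at most $C\tau$ and tends exponentially to $g_*^2$. The two lines have total length $4R$ in the ball, so
\[
I[\tilde Q]\le J_R+2\pi g_*^2R\log R+CR .
\]
For large $R$ this is smaller than the right-hand side of (\ref{eq:lowerbi}). $\Box$

\end{document}
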